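\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,amsfonts}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\oQ{\overline{\mathbb Q}}
\def\DD{{\mathcal D}}
\def\M{{\mathcal M}}
\def\CH{\operatorname{CH}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Cone{\operatorname{Cone}}
\def\Gr{\operatorname{Gr}}
\def\MHS{{\rm MHS}}
\def\BM{{\rm BM}}

\begin{document}
\title[Hodge-type conjecture via the five lemma]
{Hodge-Type Conjecture for Higher Chow Groups via the Five Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
M.~Saito proved that the Hodge conjecture and the injectivity of the
cycle map to Deligne cohomology, assumed for smooth projective
varieties over $\oQ$, imply the same injectivity and the
Beilinson-Jannsen conjecture for smooth quasi-projective varieties
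over $\oQ$. We give a short proof. In the projective case the image of
the cycle map has a functorial complement, and Deligne's splitting
extends this complement to an exact functor on mixed Hodge structures.
After it is added to the higher Chow group, the cycle map is bijective
for all varieties by the five lemma, and both assertions follow.
\end{abstract}
\maketitle

\centerline{{\bf Introduction}}

\bigskip\noindent
Consider a smooth quasi-projective variety $X$ over $\oQ\subset\C$.
Its higher Chow groups [3] are related to Hodge theory by the cycle
map ([2], [4], [15])
$$
cl:\CH^p(X,n)_{\Q}\to H_{\DD}^{2p-n}(X_{\C},\Q(p)),
\leqno(0.1)
$$
and by its composition with the projection to the Hodge classes
$$
\CH^p(X,n)_{\Q}\to\Hom_{\MHS}(\Q,H^{2p-n}(X_{\C},\Q)(p)).
\leqno(0.2)
$$
Here $\MHS$ is the category of graded-polarizable mixed $\Q$-Hodge
structures. As in [18], Deligne cohomology means the absolute Hodge
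cohomology of [2], defined by extension groups in $D^b\MHS$.
The conjectures of Bloch and Beilinson lead one to expect that (0.1)
is injective for projective $X$, and those of Beilinson [2] and
Jannsen [10] that (0.2) is always surjective.
Jannsen related the first problem for $n=0$ to the second for $n=1$,
and the passage from projective to open varieties for $(p,n)=(2,0)$
was treated in [1], [16]. The general result is due to M.~Saito [18]:

\medskip\noindent
{\bf 0.3.~Theorem.} {\it Suppose that every smooth projective variety
over $\oQ$ satisfies the Hodge conjecture and has injective cycle maps
{\rm (0.1)}. Then, for all smooth quasi-projective $X$ over $\oQ$ and
all $p,n$, the map {\rm (0.1)} is injective and the map {\rm (0.2)} is
surjective. Consequently the refined cycle map of {\rm [16]} is
injective.}

\medskip
The proof in [18] constructs higher Chow groups and cycle maps for the
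truncations of a divisor with normal crossings. It then runs two
inductions, one for each assertion, in which cycles are corrected step
by step. Kerr and Lewis ([11], Prop.~3.7) gave a more direct proof of
the surjectivity, see also [7], Sect.~4. They lift the cycle map to a
morphism of double complexes by means of currents, and compare the
higher differentials of the resulting Gysin spectral sequences.

The difficulty in both proofs is that (0.1) is far from surjective, so
that the five lemma does not apply to the localization sequence.
We remove it by enlarging the source:

\medskip\noindent
{\bf 0.4.~Theorem.} {\it Assume the hypotheses of Theorem~{\rm (0.3)},
and fix $d\in\Z$. There is an exact functor $T$ from $\MHS$ to
$\Q$-vector spaces, with a natural map
$e:T(H)\to\Ext^1_{\MHS}(\Q,H)$, such that
$$
cl+e:\CH^p(X,n)_{\Q}\oplus T\bigl(H^{2p-n-1}(X_{\C},\Q)(p)\bigr)
\to H_{\DD}^{2p-n}(X_{\C},\Q(p))
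$$
is bijective for all $p,n$ and all smooth quasi-projective $X$ of pure
dimension $d+p$ over $\oQ$.}

\medskip
This gives both halves of Theorem~(0.3) at once, since the second
summand maps to zero in the group of Hodge classes.
The functor $T$ is obtained by linear algebra, and the only geometric
step is an induction on the dimension using the five lemma.
No spectral sequence, divisor with normal crossings, or cycle map on
the level of complexes is needed. The argument applies equally to the
homology of singular varieties, see (3.1).

One idea is taken from the earlier proofs: under the Hodge conjecture,
morphisms of Hodge structures preserve the Abel-Jacobi images of cycles
(compare [18], Lemma~2.4). The map from complex cohomology to Deligne
cohomology, from which $e$ is obtained, also plays a role in [11],
Prop.~2.7. What we add is the exact complement $T$.

Section~1 lists the standard facts which we use, and Sections~2 and~3
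contain the whole proof. Section~4 is a supplement. It shows that the
same method gives the more precise form of the theorem in [18], which
concerns mixed sheaves and makes assumptions only on the strata of one
compactification.

\bigskip\bigskip
\centerline{{\bf 1.~Deligne homology and cycle map}}

\bigskip\noindent
{\bf 1.1.~Notation.}
Varieties are reduced, quasi-projective and equidimensional, and the
ground field is $\oQ$ until Section~4.
We fix an integer $d$. For a variety $V$ of dimension $d+p$, let
$a:V_{\C}\to\Spec\C$ be the structure morphism, and put
$$
K(V)=a_*a^!\Q(-d)[-2d]\in D^b\MHS,
$$
see [2], [13]. For $n\in\Z$ we write
$$
\aligned
C_n(V)&=\CH^p(V,n)_{\Q}\quad(\text{zero for }n<0),\\
H_n(V)&=H^{-n}K(V)=H^{\BM}_{2d+n}(V_{\C},\Q)(-d),\\
D_n(V)&=\Hom_{D^b\MHS}(\Q,K(V)[-n]).
\endaligned
$$
The cycle map is $cl:C_n(V)\to D_n(V)$.
If $V$ is smooth, it is the map (0.1), and
$H_n(V)=H^{2p-n}(V_{\C},\Q)(p)$.
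If $V$ is smooth and projective, $H_n(V)$ is pure of weight $-n$.

\medskip\noindent
{\bf 1.2.~Functoriality.}
We need two standard properties of the cycle map. They are proved in
[15], 2.6--7; see also [10], Sect.~8 and, for a general framework,
[19].

\smallskip
(i) Let $Z\subset V$ be a closed subvariety with complement $U$.
The cycle map sends Bloch's exact localization sequence [5]
$$
\to C_n(Z)\to C_n(V)\to C_n(U)\to C_{n-1}(Z)\to
$$
to the exact sequence of the groups $D_n$ given by the distinguished
triangle $K(Z)\to K(V)\to K(U)\to K(Z)[1]$, for a suitable sign of the
boundary map.

\smallskip
(ii) The cycle map commutes with proper push-forward, and with
pull-back between smooth varieties.

\smallskip
For smooth projective $X,X'$, a {\it correspondence} from $X$ to $X'$
will mean a $\Q$-linear combination of pairs of morphisms $f:Z\to X$,
$g:Z\to X'$, with $Z$ smooth projective and $\dim Z=\dim X$.
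Through $g_*f^*$ it induces maps $C_n(X)\to C_n(X')$ and
$K(X)\to K(X')$, which are compatible with $cl$ by (ii).

\medskip\noindent
{\bf 1.3.~Mixed Hodge structures.}
The functor $\Gr^W=\bigoplus_w\Gr^W_w$ is exact, and pure objects of
$\MHS$ are semisimple [8].
Deligne's bigrading $H_{\C}=\bigoplus I^{a,b}$ is preserved by
morphisms and satisfies $W_wH_{\C}=\bigoplus_{a+b\le w}I^{a,b}$
([8], 1.2; [12], Sect.~3.1). It gives a functorial isomorphism
$$
H_{\C}\cong(\Gr^WH)_{\C},
\leqno(1.3.1)
$$
which respects $W$ and is the identity for pure $H$.

Put $\Phi(H)=W_{-1}H_{\C}$, regarded as a $\Q$-vector space.
The group $\Ext^1_{\MHS}(\Q,H)$ is naturally the quotient of $\Phi(H)$
by its intersection with $W_0H_{\Q}+F^0H_{\C}$, and the higher
extension groups vanish ([2], [6]; see also [15], 1.1).
Hence there is an exact sequence
$$
\Phi(H_{n+1}(V))\xrightarrow{\ e\ }D_n(V)\xrightarrow{\ \pi\ }
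\Hom(\Q,H_n(V))\to 0.
\leqno(1.3.2)
$$
It is functorial for the object $K(V)[-n]$ of $D^b\MHS$. In particular
it is compatible with correspondences and with the three maps of a
localization sequence. For smooth $V$, the map (0.2) is $\pi\circ cl$.

\medskip\noindent
{\bf 1.4.~Hodge conjecture.}
Let $X,X'$ be smooth projective. A cycle on $X_{\C}$ can be
specialized to a cycle on $X$ with the same cohomology class, so the
Hodge conjecture provides cycles defined over $\oQ$.
We use it in two ways.

\smallskip
(i) If it holds for $X$, then $\pi\circ cl:C_n(X)\to\Hom(\Q,H_n(X))$
is surjective for all $n$. (For $n\ne0$ the target is zero by weights.)

\smallskip
(ii) If it holds for $X\times X'$, then every morphism
$H_n(X)\to H_n(X')$ is induced by a correspondence.
Indeed, by the K\"unneth formula and duality the morphism is a Hodge
class on $X\times X'$. We represent it by a cycle of dimension
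$\dim X$ and resolve the singularities of its components.

\bigskip\bigskip
\centerline{{\bf 2.~Complement of the algebraic classes}}

\bigskip\noindent
{\bf 2.1.~Algebraic classes.}
For smooth projective $X$, define
$$
A_n(X)=e^{-1}\bigl(cl(C_{n-1}(X))\bigr)\subset\Phi(H_n(X)).
$$
These subspaces are preserved by correspondences, since $e$ and $cl$
commute with them.

\medskip\noindent
{\bf 2.2.~Lemma.} {\it Let $X$ be a smooth projective variety
satisfying the Hodge conjecture, and write
$\Phi(H_{n+1}(X))=A_{n+1}(X)\oplus T$ for some $\Q$-subspace $T$.
Then $cl+e:C_n(X)\oplus T\to D_n(X)$ is surjective.
It is bijective if $cl$ is injective on $C_n(X)$.}

\medskip\noindent
{\it Proof.}
By (1.3.2) and (1.4)(i), the images of $cl$ and $e$ span $D_n(X)$.
Since $e(A_{n+1}(X))$ lies in the image of $cl$, we get the
surjectivity. If $cl(\zeta)+e(t)=0$ with $t\in T$, then
$t\in A_{n+1}(X)\cap T=0$, and hence $cl(\zeta)=0$.
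This proves the second assertion.

\medskip\noindent
{\bf 2.3.~Lemma.} {\it Suppose given $\Q$-subspaces
$A(H)\subset\Phi(H)$ for the pure objects $H$ of $\MHS$, which are
preserved by all morphisms. Then $\Phi$ has an exact subfunctor $T$,
defined on the whole of $\MHS$, such that $\Phi(H)=A(H)\oplus T(H)$
for pure $H$.}

\medskip\noindent
{\it Proof.}
Let $S$ run over representatives of the isomorphism classes of simple
objects. Then $A(S)$ is a subspace of $\Phi(S)$ over the division
algebra $\End(S)$. Choose a complement $T_S$ over this algebra.
By (1.3.1) and the semisimplicity of $\Gr^WH$, we have functorially
for $H\in\MHS$
$$
\Phi(H)\cong\Phi(\Gr^WH)=
\bigoplus_S\,\Hom(S,\Gr^WH)\otimes_{\End(S)}\Phi(S).
$$
Let $T(H)\subset\Phi(H)$ be the subspace corresponding to
$$
\bigoplus_S\,\Hom(S,\Gr^WH)\otimes_{\End(S)}T_S.
$$
This functor is exact, because $\Gr^W$ takes short exact sequences to
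split ones. The equality $\Phi(H)=A(H)\oplus T(H)$ holds for $H=S$ by
construction. It follows for all pure $H$, since the three functors
commute with finite direct sums.

\bigskip\bigskip
\centerline{{\bf 3.~Proof of Theorems~(0.3) and (0.4)}}

\bigskip\noindent
Theorem~(0.4) is the smooth case of the following statement.

\medskip\noindent
{\bf 3.1.~Theorem.} {\it Under the hypotheses of Theorem~{\rm (0.3)},
there is an exact subfunctor $T\subset\Phi$ such that, with
$T_n(V)=T(H_n(V))$, the map
$$
\theta_n(V)=cl+e:C_n(V)\oplus T_{n+1}(V)\to D_n(V)
$$
is bijective for every variety $V$ and every $n\in\Z$.}

\medskip\noindent
{\it Proof.}
For $H$ pure of weight $-n$, let $A(H)\subset\Phi(H)$ be the sum of the
subspaces $u(A_n(X))$, taken over all smooth projective $X$ and all
morphisms $u:H_n(X)\to H$. Clearly the $A(H)$ are preserved by
morphisms. Let $T$ be the functor given by Lemma~(2.3).

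If $H=H_n(X')$ with $X'$ smooth projective, every such $u$ comes from
a correspondence by (1.4)(ii). So $A(H_n(X'))\subset A_n(X')$ by
(2.1), and taking $u=id$ gives equality.
By Lemma~(2.2), the $\theta_n$ are therefore bijective for smooth
projective varieties.

Put $P_n(V)=C_n(V)\oplus T_{n+1}(V)$. For a closed subvariety
$Z\subset V$ with complement $U$, we get from (1.2)(i) and the
functoriality of (1.3.2) a commutative diagram
$$
\begin{CD}
P_n(Z)@>>>P_n(V)@>>>P_n(U)@>>>P_{n-1}(Z)\\
@VV{\theta}V @VV{\theta}V @VV{\theta}V @VV{\theta}V\\
D_n(Z)@>>>D_n(V)@>>>D_n(U)@>>>D_{n-1}(Z)
\end{CD}
\leqno(3.1.1)
$$
which continues in both directions. The upper row is the direct sum of
Bloch's sequence and the image under $T$ of the localization sequence
of the $H_n$. As $T$ is exact, both rows are exact.
By the five lemma, if all the $\theta_n$ are bijective for two of
$Z,V,U$, then they are bijective for the third.

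We conclude by induction on $\dim V$.
Choose a dense smooth affine open subvariety $U\subset V$ and a smooth
projective compactification $X$ of $U$.
Since $U$ is affine, each of $X\setminus U$ and $V\setminus U$ is
empty or of pure dimension $\dim V-1$.
The assertion holds for $X$ and $X\setminus U$, hence for $U$.
It holds for $U$ and $V\setminus U$, hence for $V$.

\medskip\noindent
{\bf 3.2.~Proof of Theorem~(0.3).}
We may assume $X$ connected, and we take $d=\dim X-p$.
The map (0.1) is the restriction of $\theta_n(X)$ to $C_n(X)$, so it
is injective. The surjection $\pi\circ\theta_n(X)$ vanishes on
$T_{n+1}(X)$ by (1.3.2), so its restriction (0.2) to $C_n(X)$ is
surjective.

It remains to consider the refined cycle map of a smooth complex
variety $X$, relative to a subfield $k\subset\oQ$ (see [16], [17]).
Let $X_R$ run over the smooth models of $X$ over sufficiently large
finitely generated smooth $k$-subalgebras $R\subset\C$. We regard
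$X_R$ as a variety over the algebraic closure $k_R$ of $k$ in $R$.
Then $\CH^p(X,n)_{\Q}=\varinjlim\CH^p(X_R,n)_{\Q}$, and the refined
cycle map is by definition the inductive limit of the cycle maps of
the $X_R$. The map
$$
\CH^p(X_R,n)_{\Q}\to\CH^p(X_R\otimes_{k_R}\oQ,n)_{\Q}
$$
is injective, because for a finite field extension pull-back followed
by push-forward is multiplication by the degree.
By the first part, the cycle map of $X_R$ to the Deligne cohomology of
$X_R\otimes_{k_R}\C$ is injective, and so is its lift to any finer
theory of mixed sheaves. A filtered inductive limit of injections is
injective, and Theorem~(0.3) is proved.

\bigskip\bigskip
\centerline{{\bf 4.~Case of mixed sheaves and a fixed compactification}}

\bigskip\noindent
Now let $k$ be any subfield of $\C$, and $\M$ a theory of mixed sheaves
on $k$-varieties [14] with a forgetful functor to mixed Hodge modules,
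as in [18], 1.1. Systems of realizations are an example.
The category $\M(k)$ is $\Q$-linear and abelian, it has an exact
faithful functor to $\MHS$, and its pure objects have polarizations
defined in $\M(k)$.
The definitions (1.1) and the compatibilities (1.2) rest only on the
standard functors, and we now read them in $D^b\M(k)$.
The $\M$-Hodge conjecture for a smooth projective $X$ says that the
groups $\Hom_{\M(k)}(\Q,H^{2q}(X,\Q)(q))$ are spanned by classes of
cycles on $X$. It has the consequences (1.4)(i), (ii).
For $K\in D^b\M(k)$, let $F^2_{\tau}\subset\Hom(\Q,K)$ be the image of
$\Hom(\Q,\tau_{\le-2}K)$. This defines $F_{\tau}^2\subset D_n(V)$.

\medskip\noindent
{\bf 4.1.~Theorem.} {\it Let $U=X\setminus(Y_1\cup\dots\cup Y_r)$,
where $X$ is smooth projective over $k$ and the $Y_i$ are smooth
divisors crossing normally. Put $Y_I=\bigcap_{i\in I}Y_i$ and
$Y_{\emptyset}=X$, and fix $d,n\in\Z$.
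Suppose, for all $I$ and all $i\notin I$, that $Y_I$ and
$Y_I\times Y_{I\cup\{i\}}$ satisfy the $\M$-Hodge conjecture, and that
$$
C_{n-|I|}(Y_I)\to D_{n-|I|}(Y_I)/F^2_{\tau}
$$
is injective. Then $C_n(U)\to D_n(U)/F^2_{\tau}$ is injective, and
$C_{n+1}(U)\to\Hom_{\M(k)}(\Q,H_{n+1}(U))$ is surjective.}

\medskip
This gives the assertions on $U$ in [18], Theorems~4.1--2, under the
same hypotheses. (Those theorems also record the steps of their
induction, in terms of auxiliary groups which do not occur here.)
For the proof we first need a substitute for (1.3.2).

\medskip\noindent
{\bf 4.2.~Lemma.} {\it There are a $\Q$-vector space $B$ and a
cohomological functor $h$ on $D^b\M(k)$ with a natural exact sequence
$$
(H^{-1}K)_{\C}\otimes_{\Q}B\to h(K)\to\Hom(\Q,H^0K)\to0,
\leqno(4.2.1)
$$
such that $\Hom(\Q,K)\to\Hom(\Q,H^0K)$ lifts to a natural map
$\Hom(\Q,K)\to h(K)$ with kernel $F^2_{\tau}$.}

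\medskip\noindent
{\it Proof.}
A $\Q$-linear abelian category with an exact faithful $\Q$-linear
functor to finite-dimensional vector spaces is identified, by this
functor, with the finite-dimensional comodules over a coalgebra
([9], Prop.~2.14). Let $B$ be the coalgebra so attached to $\M(k)$ and
$H\mapsto H_{\Q}$. Denote the coaction by $\rho$, and write
$\rho(1)=1\otimes b$ for the object $\Q$. The natural map
$$
\delta:H_{\Q}\to H_{\C}\otimes_{\Q}B,\qquad
x\mapsto\rho(x)-x\otimes b,
$$
has kernel $\Hom(\Q,H)$. Its source and target are exact functors
of $H$. So
$$
h(K)=H^{-1}\Cone(\delta:K_{\Q}\to K_{\C}\otimes_{\Q}B)
$$
is a cohomological functor satisfying (4.2.1). We send $u:\Q\to K$ to
$u_*1$, where $1\in h(\Q)=\Q$.

This map kills $F_{\tau}^2$, because $h(\tau_{\le-2}K)=0$.
Conversely, let $u_*1=0$. Then $H^0u=0$, so $u$ lifts to
$v:\Q\to\tau_{\le-1}K$. We have $v_*1=0$, since
$h((\tau_{\ge0}K)[-1])=0$.
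The composition of $v$ with $\tau_{\le-1}K\to(H^{-1}K)[1]$ defines an
extension $N$ of $\Q$ by $H^{-1}K$. As this composition kills $1$, the
element $1$ lifts to $h(N)=\Hom(\Q,N)$. Thus the extension splits, and
$v$ lifts to $\tau_{\le-2}K$.

\medskip\noindent
{\bf 4.3.~Proof of Theorem~(4.1).}
Replace $\Phi(H)$ by $H_{\C}\otimes_{\Q}B$, and $D_n(V)$ by
$h(K(V)[-n])$. By Lemma~(4.2) we have again (1.2) and (1.3.2), and
hence (2.1) and (2.2). The injectivity modulo $F^2_{\tau}$ becomes the
injectivity of $cl$. We construct complements for the varieties
$$
U_{I,j}=Y_I\setminus(Y_1\cup\dots\cup Y_j),\qquad
0\le j\le r,\quad I\subset\{j+1,\dots,r\}.
$$

We start with $j=0$. Polarize each summand of
$G=\bigoplus_{I,m}H_m(Y_I)$. Let $R\subset\End(G)$ be the algebra
generated by the projectors onto the summands, the push-forwards
$H_m(Y_{I\cup\{i\}})\to H_m(Y_I)$, and their adjoints.
It is stable under the adjoint $x\mapsto x^*$ and is therefore
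semisimple: if $x$ is in the radical, then $x^*x$ is nilpotent, so it
has trace zero, and $x=0$ by positivity.
By (1.4)(ii) and (2.1), $\bigoplus A_m(Y_I)$ is an $R$-submodule of
$\Phi(G)$. Choose a complementary submodule. It has the form
$\bigoplus T_m(Y_I)$, and the push-forwards respect the decompositions
$$
\Phi(H_m(Y_I))=A_m(Y_I)\oplus T_m(Y_I).
\leqno(4.3.1)
$$

For general $j$, the degeneration of the weight spectral sequence
([8], 3.2) identifies $\Gr^WH_m(U_{I,j})$ with the $m$-th homology of
the complex
$$
E(I,j)_m=\bigoplus_{L\subset\{1,\dots,j\}}H_{m-|L|}(Y_{I\cup L}),
$$
whose differential is the alternating sum of the push-forwards.
By (4.3.1), the complex $\Phi(E(I,j))$ is the direct sum of an $A$-part
and a $T$-part. Let $T_m(U_{I,j})$ be the $m$-th homology of the
$T$-part. By (1.3.1) it is a subspace of $\Phi(H_m(U_{I,j}))$, so that
$\theta_m(U_{I,j})$ is defined as in (3.1).

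For $j\ge1$, the variety $U_{I,j}$ is the complement of
$Z=U_{I\cup\{j\},j-1}$ in $V=U_{I,j-1}$.
Its localization sequence comes from the residue sequence of
logarithmic complexes along $Y_{I\cup\{j\}}$. The latter is filtered
exact for $W$, and gives on $E_1$-terms the exact sequence
$$
0\to E(I,j-1)_{\bullet}\to E(I,j)_{\bullet}\to
E(I\cup\{j\},j-1)_{\bullet-1}\to0
\leqno(4.3.2)
$$
which separates the summands with $j\notin L$ from those with $j\in L$.
So $\Gr^W$ of the localization sequence is, up to signs, the homology
sequence of (4.3.2).
(To compare the boundary maps, note that by the exactness of (4.3.2) a
cocycle in $W_a$ of the quotient complex has a lift $x\in W_a$ with
$dx\in W_{a-1}$. Then $dx$ represents both boundaries.)
Since (4.3.2) respects the decompositions (4.3.1), the $T_m$ of $Z$,
$V$ and $U_{I,j}$ form an exact subsequence of the localization
sequence of the $\Phi(H_m)$.
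Thus we have the diagram (3.1.1) for $Z\subset V$, with exact rows.

We now show by induction on $j$ that, for $m=n-|I|$, the map
$\theta_m(U_{I,j})$ is injective and $\theta_{m+1}(U_{I,j})$ is
surjective. For $j=0$ this is Lemma~(2.2).
For $j\ge1$ we know that $\theta_{m+1}(V)$, $\theta_m(Z)$ are
surjective and that $\theta_m(V)$, $\theta_{m-1}(Z)$ are injective.
The two halves of the five lemma, applied to (3.1.1), give the
assertion for $U_{I,j}$.
Taking $I=\emptyset$ and $j=r$, we conclude as in (3.2).

\bigskip\bigskip
\end{document}
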